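\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}

\title{Sharp quantitative Talenti inequality in the ball:\\ an elementary proof by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Among subsets $E$ of the unit ball with a given volume, the centered ball maximizes the $L^p$-norm of the solution to $-\Delta u=\chi_E$ with Dirichlet boundary conditions. Acampora and Lamboley proved that this is stable, with the sharp exponent 2. We give a short proof from first principles, which covers all dimensions, all $p\in[1,+\infty]$ and all convex non-decreasing integrands at once, with an explicit constant. It uses neither Talenti's theorem, nor the isoperimetric inequality, nor the coarea formula, nor shape derivatives. The idea is to subtract a rank-one term from the Green function of the ball and to compare a maximizer with a single reflected competitor.
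\end{abstract}

\section{Introduction}\label{sect:intro}

This note is about the stability of Talenti's inequality in the unit ball $B_1\subset\R^n$, $n\ge1$. For $f\in L^\infty(B_1)$, let $u_f\in H^1_0(B_1)$ solve
\[
-\Delta u_f=f\ \text{ in }B_1,\qquad u_f=0\ \text{ on }\partial B_1,
\]
and write $u_E$ when $f=\chi_E$. We set $\omega_n=|B_1|$, fix $m\in(0,\omega_n)$, and call $B_*$ the centered ball of volume $m$ and $r_*$ its radius. Talenti's theorem \cite{T76} states that $u_f^\sharp\le u_{f^\sharp}$ for $f\ge0$, where $\sharp$ is the Schwarz symmetrization. Hence $\|u_E\|_p\le\|u_{B_*}\|_p$ whenever $|E|=m$, and one may ask for a lower bound on the difference in terms of $|E\Delta B_*|$.

Quantitative Talenti inequalities with non-sharp exponents were obtained in \cite{K21,ABMP}. We know of two proofs of the sharp one:
\begin{enumerate}
\item Acampora and Lamboley \cite{AL} gave the first. For $p>1$ they reduce to smooth deformations of $B_*$ by a selection principle, and then diagonalize and control a second order shape derivative. The case $p=\infty$ needs its own analysis.
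\item Acampora, Lamboley and Mazari-Fouquer \cite{ALM} then treated general domains and bounded sources. In the ball, their argument is much simpler than the first. They use that $u_{f^\sharp}-u_f^\sharp$ is radially non-increasing, deduce from Chebyshev's integral inequality that the $L^p$ deficit controls the $L^1$ deficit, and identify the latter with a second moment \cite[Section 2.1]{ALM}. This is short once the monotonicity is granted. The monotonicity is imported from the proof of Talenti's theorem, and so rests on the coarea formula, the isoperimetric inequality for the level sets of $u_f$, and the Hardy--Littlewood inequality.
\end{enumerate}

Our aim is a proof that needs none of these tools. The facts that we take for granted are the formula for the Green function of the ball, weak-$*$ compactness in $L^\infty$, and Lebesgue's density theorem. Even the non-quantitative inequality is not assumed. Unlike \cite{ALM}, we say nothing about other domains. With
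\[
\kappa:=\frac{r_*}{2^{n+3}\,n\,\omega_n^2},
\]
we obtain the following explicit form of \cite[Theorem 1.1]{AL}.

\begin{thm}\label{thm:pnorm}
Let $p\in[1,+\infty]$. Every measurable set $E\subset B_1$ of volume $m$ satisfies
\[
\|u_{B_*}\|_p-\|u_E\|_p\ \ge\ \frac{\kappa}{2}\,\|u_{B_*}\|_p\,|E\Delta B_*|^2 .
\]
\end{thm}

As in \cite{AL}, this is a case of a statement about densities and convex integrands. Given $j:[0,+\infty)\to\R$, we put
\[
\M_m:=\Big\{V\in L^\infty(B_1)\ :\ 0\le V\le1,\ \int_{B_1}V=m\Big\},\qquad \J(V):=\int_{B_1}j(u_V),
\]
and $\J(B_*):=\J(\chi_{B_*})$.

\begin{thm}\label{thm:main}
Let $j$ be convex and non-decreasing, with $j(0)=0$. Let $V\in\M_m$ and $\delta=\|V-\chi_{B_*}\|_1$. Then
\begin{equation}\label{eq:main}
\int_{B_1}j\big((1+\kappa\delta^2)\,u_V\big)\ \le\ \J(B_*),
\end{equation}
and consequently
\begin{equation}\label{eq:mainJ}
\J(B_*)-\J(V)\ \ge\ \frac{\kappa}{2}\,\J(B_*)\,\delta^2 .
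\end{equation}
\end{thm}

\begin{rem}
This contains \cite[Theorem 1.3]{AL}. There $j'(0)\ge0$ and $j''>0$, so after subtracting $j(0)$ we have $j>0$ on $(0,+\infty)$, and $\J(B_*)>0$. The condition imposed in \cite{AL} on the behavior of $j''$ at $0$ is not needed.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:pnorm} from Theorem \ref{thm:main}]
With $j(s)=s^p$, \eqref{eq:main} gives $(1+\kappa\delta^2)\|u_V\|_p\le\|u_{B_*}\|_p$ for finite $p$, and also for $p=\infty$ by passing to the limit. Since $\delta\le\omega_n$, we have $\kappa\delta^2\le1$, so
\begin{equation}\label{eq:half}
(1+\kappa\delta^2)^{-1}\le1-\tfrac12\kappa\delta^2 .
\end{equation}
This proves the result for every $V\in\M_m$, and in particular for $V=\chi_E$.
\end{proof}

Several ideas in the proof come from earlier work. Yan and Yao \cite{YY} proved stability for interaction energies in $\R^n$ by removing a quadratic term from a convolution kernel, which reduces matters to a second moment. Our splitting of the Green function is modeled on theirs. Polarization, and the use of an auxiliary functional to select a symmetric extremal, are classical \cite{BT,BS}. The inequalities of Lemma \ref{lem:kernel} are known for the Green function itself \cite{BGW}, and Lemma \ref{lem:moment} is a version of a known estimate, see \cite{L,YY} and \cite[Proposition 2.8]{AL}. What we have not found elsewhere is that the reflection inequalities survive the removal of a rank-one term from the Green function, and that this yields stability.

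\subsection*{Outline of the paper}
Section \ref{sect:tools} contains the splitting of the Green function, the second moment estimate, and a check that the exponent 2 is sharp. Theorem \ref{thm:main} is proved in Section \ref{sect:proof}.

\section{Tools and first results}\label{sect:tools}

Functions on $B_1$ are extended by zero to $\R^n$, and $\vp(x):=(1-|x|^2)_+$.

\subsection{The Green function of the ball}

Let $\zeta$ be a primitive of $r\mapsto-1/(n\omega_nr^{n-1})$ on $(0,+\infty)$. Then $u_f(x)=\int G(x,y)f(y)\,dy$, where, for $x\neq y$ in $B_1$,
\[
G(x,y)=\zeta(|x-y|)-\zeta\Big(\sqrt{1-2x\cdot y+|x|^2|y|^2}\Big).
\]
See \cite[Section 2.5]{GT}; for $n=1$ this is the usual $\frac12(1-xy-|x-y|)$. In $B_1\times B_1$ we have
\begin{equation}\label{eq:four}
|x-y|^2+\vp(x)\vp(y)=1-2x\cdot y+|x|^2|y|^2\le4 .
\end{equation}
The fundamental theorem of calculus, applied to $t\mapsto\zeta(\sqrt t)$, therefore gives
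\begin{equation}\label{eq:G}
G(x,y)=\frac1{2n\omega_n}\int_0^{\vp(x)\vp(y)}\frac{ds}{(|x-y|^2+s)^{n/2}} .
\end{equation}
Both sides vanish if $x$ or $y$ is outside $B_1$. As $G\ge0$ and $-\Delta\vp=2n$ in $B_1$,
\begin{equation}\label{eq:torsion}
0\le u_V\le\int G(\cdot,y)\,dy=\frac{\vp}{2n}\qquad\text{for all }V\in\M_m.
\end{equation}
By \eqref{eq:four}, the integrand in \eqref{eq:G} is at least $2^{-n}$. Setting $\eps:=\frac{2^{-n}}{2n\omega_n}$ and $k(t):=\frac{(t^{-n/2}-2^{-n})_+}{2n\omega_n}$, we obtain the splitting
\begin{equation}\label{eq:split}
G(x,y)=K(x,y)+\eps\,\vp(x)\vp(y),\qquad K(x,y):=\int_0^{\vp(x)\vp(y)}k\big(|x-y|^2+s\big)\,ds .
\end{equation}
We will only use that $k$ is non-negative and non-increasing.

In what follows, $H$ is an open half-space containing the origin, and $\bx$ is the mirror image of $x$ in $\partial H$. For $x,y\in H$,
\begin{equation}\label{eq:geom}
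|x-y|=|\bx-\by|<|x-\by|=|\bx-y| .
\end{equation}
Taking $y=0$ gives $|x|<|\bx|$. Hence $\vp(x)\ge\vp(\bx)$ in $H$, with strict inequality in $H\cap B_1$.

\begin{lemma}\label{lem:kernel}
For $x\ne y$ in $H$, let $K_1=K(x,y)$, $K_2=K(x,\by)$, $K_3=K(\bx,y)$, $K_4=K(\bx,\by)$. Then
\[
K_1\ge\max\{K_2,K_3,K_4\}\qquad\text{and}\qquad K_1-K_4\ge|K_2-K_3| .
\]
\end{lemma}

\begin{proof}
Among the four integrals, $K_1$ has the largest upper limit and, by \eqref{eq:geom}, the largest integrand. This gives the first inequality. Next, by \eqref{eq:geom},
\[
K_1-K_4=\int_{\vp(\bx)\vp(\by)}^{\vp(x)\vp(y)}k\big(|x-y|^2+s\big)\,ds,\qquad
K_2-K_3=\int_{\vp(\bx)\vp(y)}^{\vp(x)\vp(\by)}k\big(|x-\by|^2+s\big)\,ds .
\]
Both limits of the second integral lie between those of the first, and its integrand is smaller.
\end{proof}

\subsection{The second moment}

For $V\in\M_m$ we define $D(V):=\int\vp\,(\chi_{B_*}-V)$.

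\begin{lemma}\label{lem:moment}
If $V\in\M_m$ and $\delta=\|V-\chi_{B_*}\|_1$, then $D(V)\ge\dfrac{r_*}{8n\omega_n}\,\delta^2$.
\end{lemma}

\begin{proof}
The function $\chi_{B_*}-V$ has integral zero and has the sign of $r_*-|x|$. Thus
\[
D(V)=\int_{B_1}(r_*^2-|x|^2)(\chi_{B_*}-V)\ \ge\ r_*\int_{B_1}\big|r_*-|x|\big|\,|\chi_{B_*}-V| .
\]
Let $\rho=\delta/(4n\omega_n)$. The shell $\{x\in B_1:|r_*-|x||<\rho\}$ has volume at most $2n\omega_n\rho=\delta/2$. Since $|\chi_{B_*}-V|\le1$, its integral outside the shell is at least $\delta/2$. So $D(V)\ge r_*\rho\,\delta/2$.
\end{proof}

\subsection{Sharpness of the exponent}

This subsection is not used in the proofs. We test with the sets of \cite[Definition 2.6]{AL}. For small $\delta>0$, let $A_\delta=B_{r_1}\cup(B_{r_2}\setminus B_*)$, where the centered balls $B_{r_1}$ and $B_{r_2}$ have volumes $m-\delta/2$ and $m+\delta/2$. Then $|A_\delta|=m$ and $|A_\delta\Delta B_*|=\delta$. The radial function $z=u_{B_*}-u_{A_\delta}$ satisfies $z(1)=0$ and
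\[
-n\omega_nr^{n-1}z'(r)=|B_r\cap B_*|-|B_r\cap A_\delta| .
\]
The right-hand side lies in $[0,\delta/2]$ and vanishes outside $(r_1,r_2)$, an interval of length $O(\delta)$ around $r_*$. Hence $\|z\|_\infty=O(\delta^2)$. Since $j$ is Lipschitz on bounded intervals, the deficits in Theorem \ref{thm:pnorm} and in \eqref{eq:mainJ} are $O(\delta^2)$, and the exponent 2 cannot be lowered.

\section{Proof of Theorem \ref{thm:main}}\label{sect:proof}

We show that $\chi_{B_*}$ is still a maximizer when $u_V$ is raised by an amount proportional to $D(V)$. For $V\in\M_m$, let
\[
U_V:=u_V+\eps D(V)\,\vp,\qquad\qquad \F(V):=\int_{\R^n}j(U_V).
\]
Note that $\F(\chi_{B_*})=\J(B_*)$. By \eqref{eq:split},
\begin{equation}\label{eq:U}
U_V(x)=c\,\vp(x)+\int K(x,y)V(y)\,dy,\qquad\text{where } c=\eps\int_{B_*}\vp>0\ \text{ does not depend on }V.
\end{equation}

\subsection{Step 1: a reflection does not decrease \texorpdfstring{$\F$}{F}}

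Given $V\in\M_m$ and $H$, we consider the following non-negative functions of $y\in H$:
\[
\alpha=V(y)V(\by),\qquad\beta=V(y)\big(1-V(\by)\big),\qquad\gamma=\big(1-V(y)\big)V(\by).
\]
Thus $V(y)=\alpha+\beta$ and $V(\by)=\alpha+\gamma$. We move the mass $\gamma$ from $\by$ to $y$, that is, we define
\[
V^H(y):=\alpha+\beta+\gamma,\qquad V^H(\by):=\alpha\qquad\text{for }y\in H .
\]
For characteristic functions this is the usual polarization. The total mass is preserved, and $\alpha+\beta+\gamma=1-(1-V(y))(1-V(\by))\le1$. Moreover $\gamma=0$ in $H\setminus B_1$, because $|\by|>|y|$. So $V^H\in\M_m$, and
\begin{equation}\label{eq:D}
D(V)-D(V^H)=\int_{H\cap B_1}\gamma(y)\,\big(\vp(y)-\vp(\by)\big)\,dy .
\end{equation}

\begin{lemma}\label{lem:reflect}
We have $\F(V^H)\ge\F(V)$.
\end{lemma}

\begin{proof}
Fix $x\in H$. Splitting the integral in \eqref{eq:U} between $H$ and its mirror image, we get
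\begin{alignat*}{3}
a&:=U_V(x)&&=c\,\vp(x)&&+\textstyle\int_H\big[\alpha(K_1+K_2)+\beta K_1+\gamma K_2\big]\,dy,\\
b&:=U_V(\bx)&&=c\,\vp(\bx)&&+\textstyle\int_H\big[\alpha(K_3+K_4)+\beta K_3+\gamma K_4\big]\,dy,\\
a'&:=U_{V^H}(x)&&=c\,\vp(x)&&+\textstyle\int_H\big[\alpha(K_1+K_2)+\beta K_1+\gamma K_1\big]\,dy,\\
b'&:=U_{V^H}(\bx)&&=c\,\vp(\bx)&&+\textstyle\int_H\big[\alpha(K_3+K_4)+\beta K_3+\gamma K_3\big]\,dy.
\end{alignat*}
Comparing term by term with Lemma \ref{lem:kernel}, we find $a'\ge\max\{a,b\}$ and $a'+b'\ge a+b$. It follows that
\[
j(a)+j(b)\le j(a')+j(b').
\]
Indeed, if $b'\ge\min\{a,b\}$ this holds because $j$ is non-decreasing. Otherwise $a$ and $b$ lie between $b'$ and $a+b-b'\le a'$, and convexity gives $j(a)+j(b)\le j(a+b-b')+j(b')\le j(a')+j(b')$. We conclude by integrating over $x\in H$.
\end{proof}

\subsection{Step 2: the ball maximizes \texorpdfstring{$\F$}{F}}

\begin{prop}\label{prop:max}
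Every $V\in\M_m$ satisfies $\F(V)\le\F(\chi_{B_*})$.
\end{prop}

\begin{proof}
The set $\M_m$ is sequentially compact for the weak-$*$ convergence in $L^\infty(B_1)$, and $D$ is continuous on it. By \eqref{eq:torsion}, $G(x,\cdot)$ is integrable, and weak-$*$ convergence of $V$ implies bounded pointwise convergence of $U_V$. Since $j$ is continuous (being convex and non-decreasing), $\F$ is continuous too. We can therefore choose, among the maximizers of $\F$, one that minimizes $D$. Call it $W$.

Suppose that $W\ne\chi_{B_*}$. As the two functions have the same integral, the sets
\[
P=\{W<1\}\cap B_*\qquad\text{and}\qquad Q=\{W>0\}\setminus\overline{B_*}
\]
both have positive measure. Let $x_0\in P$ and $y_0\in Q$ be points of density one of these sets, and let $H=\{y:|y-x_0|<|y-y_0|\}$. This half-space contains the origin, because $|x_0|<r_*<|y_0|$, and the reflection exchanges $x_0$ and $y_0$. Hence, in a small ball around $x_0$, the points $y$ with $y\in P$ and $\by\in Q$ form a set of positive measure. On this set $(1-W(y))W(\by)>0$, so $D(W^H)<D(W)$ by \eqref{eq:D}. But $W^H$ is also a maximizer, by Lemma \ref{lem:reflect}. This contradicts the choice of $W$.
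\end{proof}

\subsection{Conclusion}

By \eqref{eq:torsion} and Lemma \ref{lem:moment},
\[
U_V\ge\big(1+2n\eps D(V)\big)\,u_V\ge(1+\kappa\delta^2)\,u_V ,
\]
so Proposition \ref{prop:max} gives \eqref{eq:main}. Since $j$ is convex and $j(0)=0$, we have $j(\lambda s)\ge\lambda j(s)$ for $\lambda\ge1$. Thus $(1+\kappa\delta^2)\J(V)\le\J(B_*)$, and \eqref{eq:mainJ} follows from \eqref{eq:half}. \qed

\end{document}
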